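\documentclass[10pt,twocolumn,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact gapped phases at one particle per magnetic unit cell\\ in semi-synthetic zigzag lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the gapped phase with one particle per magnetic unit cell that was seen in finite-size simulations of a semi-synthetic zigzag lattice. For the open two-leg ladder we derive a sum rule: the charge gaps at this filling, summed over all fluxes, are bounded by a constant. In the thermodynamic limit the gap therefore vanishes at all but countably many fluxes. We then show that closing the synthetic dimension produces the phase exactly. A tube of $W$ zigzag strips, with flux $\pi p/W$ per triangle and suitably tuned tunnelings, has precisely $W$ crystalline ground states and a size-independent gap for every $W\geq2$ and every repulsion strength. Its defects carry $1/W$ of a particle. For hardcore bosons we obtain the exact charge gap at flux $\pi/W$ and show that the phase is stable. Finally, a radio-frequency field added to the two-leg ladder gives an incompressible state at one particle per magnetic unit cell for a continuum of fluxes.
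\end{abstract}

\maketitle

\section{Introduction}

Laser-coupled internal states of ultracold atoms can act as sites along a synthetic dimension, with the photon recoil supplying a magnetic flux \cite{Celi}. Open Hall ribbons \cite{Mancini,Stuhl} and closed Hall cylinders \cite{Han,Li} have been built in this way. Contact interactions are long-ranged along the synthetic direction and favor density waves, which have been studied numerically and in strong-coupling limits \cite{Barbarino,Zeng,Saito,Geraghty}.

Anisimovas \emph{et al.}\ \cite{Anisimovas} proposed a semi-synthetic zigzag ladder with flux $\gamma$ per triangle. Simulating up to 120 sites with hardcore bosons, they found a gapped density wave at the filling $\nu=\gamma/2\pi$, one particle per magnetic unit cell, when the leg and diagonal tunnelings are comparable. The feature followed the flux through all the values studied. Related ladders have since been explored by numerics and bosonization \cite{Greschner,Halati}. The same filling is the resonance of the Laughlin-like ladder state, which keeps one gapless mode \cite{Petrescu}. The commensurability argument of Ref.~\cite{YOA} constrains neutral excitations, but does not bound the charge gap measured in Ref.~\cite{Anisimovas}. To our knowledge, the thermodynamic fate of that gap has not been established.

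In this work we obtain three rigorous results. First, the open ladder can have this gap only at countably many fluxes, and the gaps have a finite sum. Second, zigzag strips joined into a tube support a spontaneous, gapped crystal with one particle per magnetic unit cell at every rational $\gamma/\pi$ in $(0,1)$ and for any repulsion. For hardcore bosons at $\gamma=\pi/W$ we find its gap exactly. Third, a radio-frequency (rf) coupling makes the two-leg ladder incompressible at $\nu=\gamma/2\pi$ for a continuum of fluxes. The last two results require closing the synthetic dimension. We do not decide whether the unmodified ladder is gapped at a given flux such as $\pi/2$ or $2\pi/3$.

The tube solution uses known flat-band ideas. Katsura \emph{et al.}\ \cite{Katsura} found that all bands of a suitably wrapped square-lattice Hofstadter model are flat, and used this to prove ferromagnetism. Crystals of non-overlapping localized states are known in frustrated magnets and boson chains \cite{Schulenburg,Huber}, and in the Creutz ladder \cite{Takayoshi}, which is our tube at $W=2$. Rigorous gaps are also known for truncated quantum Hall models on a thin torus \cite{Warzel}. Our contribution is the many-body gap for all $W$ and all interaction strengths, without band projection, together with the exact hardcore equation of state.

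Section~\ref{sec:single} introduces the lattices and solves the single-particle problem. The sum rule is derived in Sec.~\ref{sec:sum}, the tube is solved in Secs.~\ref{sec:tube}--\ref{sec:stab}, and the rf-coupled ladder is treated in Sec.~\ref{sec:rf}. Section~\ref{sec:summary} summarizes the results.

\section{Single-particle Hamiltonian}\label{sec:single}

\subsection{Lattice setup}

We number the $L$ sites of the two-leg ladder along the zigzag path, so that even and odd $l$ carry opposite spins. The tight-binding Hamiltonian is
\begin{equation}\label{eq:lad}
\begin{split}
H_{\rm lad}=\sum_l\Big[&\big(t_0+t_De^{-i(-1)^l(\gamma l+\theta)}\big)c^\dagger_{l+1}c_l\\
&-t\,c^\dagger_{l+2}c_l+\mathrm{H.c.}\Big].
\end{split}
\end{equation}
Here $t$ is the tunneling along the legs, $t_D$ is the laser-assisted diagonal tunneling, and $\theta$ is a laser phase. The amplitude $t_0$ describes an optional recoil-free rf coupling of the two spin states. All amplitudes are nonnegative.

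For $t_0=0$ this is the ladder of Ref.~\cite{Anisimovas}. A gauge transformation then makes the diagonal tunneling real and turns the leg term into
\begin{equation}\label{eq:T}
T(\gamma)=-t\sum_l\big(e^{-i(-1)^l\gamma}c^\dagger_{l+2}c_l+\mathrm{H.c.}\big).
\end{equation}

The tube has $W\geq2$ legs $m\in\mathbb Z_W$ and $M$ rungs $j$, with periodic boundary conditions:
\begin{equation}\label{eq:tube}
\begin{split}
H_0=-\sum_{m,j}\Big[&t\,c^\dagger_{m,j+1}c_{m,j}+t_Re^{i(2\gamma j+\theta)}c^\dagger_{m+1,j}c_{m,j}\\
&+t_De^{i(2\gamma j+\gamma+\theta)}c^\dagger_{m+1,j+1}c_{m,j}+\mathrm{H.c.}\Big].
\end{split}
\end{equation}
Every triangle encloses the flux $\gamma$. For $t_R=t_D$, each strip between neighboring legs is a copy of the ladder of Ref.~\cite{Anisimovas}. The phase $\theta$ now sets the flux along the tube axis.

A rung consists of $W$ cyclically coupled internal states on one lattice site, as in Refs.~\cite{Han,Li}. One-sided diagonal links can be produced by Raman-assisted tunneling in a tilted lattice \cite{Suszalski}. This is experimentally more demanding than the two-leg setup, and we take Eq.~(\ref{eq:tube}) as our starting point.

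We choose $\gamma=\pi p/W$, with $p$ and $W$ coprime, and take $M\geq2W^2$ to be a multiple of $W$. The magnetic unit cell has $W$ rungs. For $p=1$ it contains $2\pi/\gamma$ triangles per strip, as in Ref.~\cite{Anisimovas}. The tube is invariant under the magnetic translation $c_{m,j}\to e^{-2i\gamma m}c_{m,j+1}$ by a \emph{single} rung, so a density wave must break symmetry spontaneously.

\subsection{Single-particle spectrum}

Substituting $c_{m,j}=W^{-1/2}\sum_ne^{2\pi inm/W}a_{n,j}$ splits $H_0$ into $W$ chains. Chain $n$ has the tunneling $-(t+t_De^{i\chi})$ on the bond $(j,j+1)$ and the energy $-2t_R\cos(\chi-\gamma)$ on rung $j$, where $\chi=2\gamma j+\gamma+\theta-2\pi n/W$. We work at
\begin{equation}\label{eq:tuned}
t_D=t>0,\qquad\theta=\pi-\gamma,
\end{equation}
with any $t_R\geq0$. Then $\chi=\pi+2\pi(pj-n)/W$, and the tunneling vanishes whenever $n\equiv pj\pmod W$. For $t_R=0$ this is the mechanism of Ref.~\cite{Katsura}.

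The chains thus break into disconnected cages. Cage $c$ belongs to the chain $n\equiv pc$ and covers the rungs $c+y$ with $y=1,\dots,W$. There are $M$ cages, and every rung lies in $W$ of them. We absorb the tunneling phases into the cage operators $d_{c,y}\propto a_{pc,c+y}$. All cages then have the same Hamiltonian
\begin{equation}\label{eq:cage}
\begin{gathered}
h=\sum_{y=1}^Wv_y|y\rangle\langle y|-\sum_{y=1}^{W-1}J_y\big(|y+1\rangle\langle y|+\mathrm{H.c.}\big),\\
J_y=2t|\sin\gamma y|,\qquad v_y=2t_R\cos[\gamma(2y-1)].
\end{gathered}
\end{equation}
Its eigenvalues $\epsilon_0<\epsilon_1<\dots<\epsilon_{W-1}$ are the energies of $W$ flat bands. We denote the real normalized eigenvectors by $\phi^{(a)}$. The lowest one, $\phi\equiv\phi^{(0)}$, is strictly positive and symmetric under $y\to W+1-y$. We write $g=\epsilon_1-\epsilon_0$ and $\phi_*=\min_y\phi_y$.

\subsection{Shape of the cage orbital}\label{sec:cage}

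The exact gap will rest on three properties of $h$ for $p=1$ and $W\geq3$:
\begin{itemize}
\item[(a)] $\phi_y$ increases toward the center of the cage;
\item[(b)] $g\geq2J_1/(W-1)$;
\item[(c)] $r\equiv\phi_2/\phi_1\geq W-1$ if $t_R\geq t$.
\end{itemize}
Put $x=\pi/W$ and write $h=\Lambda+w$. Here $\Lambda$ is the graph Laplacian with bond weights $J_y$, and
\[
w_y=v_y-J_{y-1}-J_y=v_y-4t\cos\tfrac x2\,\sin[x(y-\tfrac12)].
\]
The potential $w$ is symmetric and decreases toward the center.

For (a), summing the eigenvalue equation gives
\[
J_y(\phi_{y+1}-\phi_y)=\sum_{z\leq y}(w_z-\epsilon_0)\phi_z .
\]
In the left half of the cage the summand changes sign once, from positive to negative. By symmetry its sum over that half vanishes, a central site counting with weight $1/2$. The partial sums are therefore positive.

For (b) we use the standard interpolation for single-well potentials \cite{Ashbaugh,Lavine}. Let $\phi$ and $\psi$ temporarily denote the two lowest states of $\Lambda+sw$, let $g(s)$ be their splitting, and put $f=\psi/\phi$. The odd function $f$ changes sign once and obeys
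\[
J_y\phi_y\phi_{y+1}(f_y-f_{y+1})=g(s)\sum_{z\leq y}\phi_z^2f_z ,
\]
so it is monotonic. Both $f^2$ and $w$ then grow with the distance from the center. Chebyshev's sum inequality gives $g'(s)=\sum_y\phi_y^2w_y(f_y^2-1)\geq0$, so $g$ is at least the gap of $\Lambda$.

The ratio $\sin(\pi u)/[u(1-u)]$ increases on $(0,1/2]$, and hence $J_y\geq J_1y(W-y)/(W-1)$. The Laplacian with weights $y(W-y)$ has the eigenvector $y-(W+1)/2$ with eigenvalue 2. This vector has one sign change and is thus the first excited state, which proves (b).

For (c), note that $r=(v_1-\epsilon_0)/J_1$. Since $v_1=\max_yv_y$, the numerator is nondecreasing in $t_R$, and it suffices to take $t_R=t$. For $W=3$ one has $\epsilon_0=-(1+\sqrt{33})t/2$ and $r=(3+\sqrt{33})/(2\sqrt3)>2$. For $W\geq4$ the trial state $\sin[x(y-\frac12)]$ gives
\[
-\frac{\epsilon_0}{t}\geq1+\frac{4x}{\pi}\Big[\cos x\cot\frac x2+\frac{\cos(x/2)}{\sin(3x/2)}\Big].
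\]
Using $\sin u\leq u$, $\cos u\geq1-u^2/2$ and $(W-1)J_1\leq(2\pi-2x)t$, we obtain
\[
\frac{v_1-\epsilon_0-(W-1)J_1}{t}\geq3-x^2+\frac{32-16x^2}{3\pi}-2\pi+2x .
\]
The right side is concave in $x$ and positive at both $x=0$ and $x=\pi/4$. This proves (c).

\section{Many-body effects}

\subsection{Interaction Hamiltonian}

For the two-leg ladder we follow Ref.~\cite{Anisimovas} and take hardcore bosons with the repulsion $U_2\sum_ln_ln_{l+1}$, where $U_2\geq0$. In the tube, a state-independent scattering length gives
\begin{equation}\label{eq:int}
H=H_0+\frac U2\sum_jn_j(n_j-1),\qquad n_j=\sum_mn_{m,j},
\end{equation}
with $0<U\leq\infty$. The hardcore limit $U=\infty$ allows one atom per rung. In both geometries $E_N$ denotes the ground-state energy of $N$ atoms, and the charge gap is
\begin{equation}
\Delta_c(N)=E_{N+1}+E_{N-1}-2E_N .
\end{equation}

\subsection{Sum rule for the open ladder}\label{sec:sum}

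Let $t_0=0$, and let $\gamma_N=2\pi N/L$ be the flux at which $N$ atoms make one particle per magnetic unit cell. For open boundaries and every $L$,
\begin{equation}\label{eq:sumL}
\sum_{N=1}^{L-1}\Delta_c(N;\gamma_N)\leq C,
\end{equation}
where $C=(2\pi^2+4)t+4t_D+2U_2$. The mean gap along this line is thus at most $C/(L-1)$.

To derive this, we introduce
\begin{align*}
D_N&=E_N(\gamma_{N+1})+E_N(\gamma_{N-1})-2E_N(\gamma_N),\\
F_N&=E_{N+1}(\gamma_N)-E_N(\gamma_{N+1}).
\end{align*}
Direct substitution gives the identity
\begin{equation}\label{eq:tele}
\Delta_c(N;\gamma_N)=D_N+F_N-F_{N-1}.
\end{equation}
The flux enters only through Eq.~(\ref{eq:T}), for which $T(\gamma+\eta)+T(\gamma-\eta)=2\cos\eta\;T(\gamma)$. Each particle and each hole has at most two moves along its leg, so $\|T\|\leq2t\min(N,L-N)$ in the $N$-atom sector. Using the ground state at $\gamma$ as a trial state at $\gamma\pm\eta$, we find
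\begin{equation}\label{eq:semi}
\begin{split}
E_N(\gamma+\eta)+E_N(\gamma-\eta)&-2E_N(\gamma)\\
&\leq2t\eta^2\min(N,L-N).
\end{split}
\end{equation}
With $\eta=2\pi/L$ this gives $\sum_ND_N\leq2\pi^2t$. The same counting of moves, with at most two interaction bonds lost per hole, yields
\begin{equation}\label{eq:ends}
\begin{gathered}
E_N\geq-2(t+t_D)N,\\
E_N\geq E_L-2(t+t_D+U_2)(L-N).
\end{gathered}
\end{equation}
Here $E_0=0$ and $E_L$ do not depend on $\gamma$. Therefore $F_{L-1}-F_0\leq4(t+t_D)+2U_2$, and summing Eq.~(\ref{eq:tele}) proves Eq.~(\ref{eq:sumL}).

In the thermodynamic limit, the energy per site $e(\nu,\gamma)$ is convex in $\nu$. The width of the density plateau is $\Delta(\nu,\gamma)=\partial_\nu^+e-\partial_\nu^-e\geq0$. It obeys
\begin{equation}\label{eq:sum}
\sum_{0<\nu<1}\Delta(\nu,2\pi\nu)\leq C,
\end{equation}
where the sum runs over all real $\nu$.

Indeed, for any integer $K$ the function $Ke(N/K,\gamma)$ satisfies Eqs.~(\ref{eq:semi}) and (\ref{eq:ends}) with $L=K$. It therefore satisfies Eq.~(\ref{eq:sumL}), now with every term nonnegative. Fix finitely many fillings $\nu_i$. By Dirichlet's approximation theorem, there are arbitrarily large $K$ for which each $K\nu_i$ is within $\varepsilon$ of an integer $N_i$.

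The function $e$ is Lipschitz in $\nu$, by convexity and Eq.~(\ref{eq:ends}), and in $\gamma$, by Eq.~(\ref{eq:T}). The term $N=N_i$ therefore differs by $O(\varepsilon)$ from the same second difference centered at $(\nu_i,2\pi\nu_i)$. By convexity, the latter is at least $\Delta(\nu_i,2\pi\nu_i)$. Letting $\varepsilon\to0$ proves Eq.~(\ref{eq:sum}).

Hence at most $C/\Delta_0$ fluxes have a gap above any given $\Delta_0$, and the ladder is gapped on no flux interval. A finite-size gap that follows the flux continuously, as in Ref.~\cite{Anisimovas}, can survive only at exceptional fluxes. This is consistent with a gapless Laughlin-like state \cite{Petrescu} at the remaining ones.

\subsection{Many-body phases of the tube}\label{sec:tube}

We now consider the tube at the point (\ref{eq:tuned}), with $N=M/W$ atoms. For every $U>0$ the ground states are exactly the $W$ crystals
\begin{equation}\label{eq:crystal}
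|\Psi_s\rangle=\prod_{c\equiv s\ ({\rm mod}\ W)}\Big(\sum_y\phi_yd^\dagger_{c,y}\Big)|0\rangle ,
\end{equation}
with $s=1,\dots,W$. All other states with this $N$ lie higher by at least
\begin{equation}\label{eq:kappa}
\kappa=\phi_*^4\,\frac{gU}{g+2U},
\end{equation}
and the charge gap satisfies
\begin{equation}\label{eq:bounds}
W\kappa\leq\Delta_c\leq WU\phi_1^4 .
\end{equation}

The starting point is $n_j=\sum_yd^\dagger_{j-y,y}d_{j-y,y}$. It shows that the interaction conserves the number of atoms $N_c$ in every cage. Fix these numbers for any $N\geq3$, and list the cages of the atoms as $c_1\leq\dots\leq c_N$, with $c_{N+1}=c_1+M$. The overlaps of successive cages are
\begin{equation}\label{eq:overlap}
o_i=W-(c_{i+1}-c_i),\qquad\sum_io_i=WN-M .
\end{equation}
We claim that in this sector
\begin{equation}\label{eq:main}
H-N\epsilon_0\geq\kappa\sum_i\max(o_i,0).
\end{equation}

For a lower bound we may treat the atoms as distinguishable and drop the repulsion between non-successive atoms. Let $k_i=h_i-\epsilon_0\geq0$, and let $Q_i$ project onto atoms $i$ and $i+1$ sharing a rung. Then
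\[
H-N\epsilon_0\geq\sum_i\big[\tfrac12(k_i+k_{i+1})+UQ_i\big].
\]
Each bracket is at least $\frac g2(1-P)+UQ_i$, where $P$ projects the pair onto $\Phi=\phi\otimes\phi$. If $o_i\geq1$, then $q=\langle\Phi|Q_i|\Phi\rangle\geq o_i\phi_*^4$.

The plane spanned by $\Phi$ and $Q_i\Phi$ is invariant under this operator, which has trace $g/2+U$ and determinant $gUq/2$ there. Its lowest eigenvalue is at least the ratio of determinant to trace, $gUq/(g+2U)\geq\kappa o_i$. On the orthogonal complement the operator is at least $g/2$, which is larger. This proves Eq.~(\ref{eq:main}).

At $N=M/W$ the overlaps sum to zero. If one is positive, the excitation energy is at least $\kappa$. Otherwise all vanish and the occupied cages tile the tube in one of $W$ ways. The atoms then never meet, so the lowest state is (\ref{eq:crystal}) and the next lies higher by $g>\kappa$.

Removing an atom gives $E_{N-1}=(N-1)\epsilon_0$. Adding one makes $\sum_io_i=W$, which gives the lower bound in Eq.~(\ref{eq:bounds}). For the upper bound, we distribute this total over $W$ disjoint pairs with unit overlap and put every atom in the orbital $\phi$.

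Equation~(\ref{eq:main}) also shows that the density is pinned at $1/W$ per rung for all chemical potentials $\epsilon_0<\mu<\epsilon_0+W\kappa$. By Eq.~(\ref{eq:overlap}), a unit overlap carries $1/W$ of a particle and a rung left uncovered carries $-1/W$.

In the crystal, the rung density repeats the profile $\phi_y^2$ with period $W$, and the single-particle density matrix vanishes at distances of $W$ rungs or more. For $p=1$ and $W\geq3$, property (a) gives one density maximum per atom, the pattern observed in Ref.~\cite{Anisimovas}. It also gives $\phi_*=\phi_1$, so the two bounds merge at weak coupling:
\[
\Delta_c=WU\phi_1^4\,[1+O(U/g)].
\]

Equal scattering lengths are not essential. If the intra- and interstate repulsions are all at least $U$, the Hamiltonian is bounded below by (\ref{eq:int}), and the states with non-overlapping cages keep their energy. The ground states and the lower bounds on both gaps are then unchanged.

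\subsection{Exact gap of hardcore bosons}\label{sec:exact}

Let $U=\infty$, $\gamma=\pi/W$ and $t_R\geq t$. For every $W\geq2$ and all $N\leq2M/(2W-1)$,
\begin{equation}\label{eq:eos}
E_N=N\epsilon_0+\delta\max(0,WN-M).
\end{equation}
The charge gap of the crystal is therefore $\Delta_c=W\delta$. Here $\delta$ is the energy of a pair with unit overlap, that is, the lowest eigenvalue of $k_1+k_2$ with the configuration $(y_1,y_2)=(W,1)$ removed. It is the smallest root of
\begin{equation}\label{eq:secular}
\sum_{a,b=0}^{W-1}\frac{\big(\phi^{(a)}_W\phi^{(b)}_1\big)^2}{\epsilon_a+\epsilon_b-2\epsilon_0-\delta}=0 .
\end{equation}
For $\gamma=\pi/2$ this gives $\Delta_c=(8-4\sqrt2)t$. For $\gamma=\pi/3$ and $t_R=t$ it gives $\Delta_c\approx0.35\,t$. Only the tails of the orbitals overlap, so large $W$ gives small gaps.

The energy (\ref{eq:eos}) is attained by non-overlapping cages if $WN\leq M$. Otherwise it is attained by $WN-M$ disjoint pairs with unit overlap, which fit in the stated range of $N$. It remains to prove the lower bound for $WN>M$.

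Hardcore atoms cannot pass each other. We label them by their order in space and define $o_i$ by Eq.~(\ref{eq:overlap}). The cages need no longer be ordered, but $o_i\leq2W-2$. Successive atoms obey
\begin{equation}\label{eq:constr}
y_i-y_{i+1}<W-o_i ,
\end{equation}
which is automatic if $o_i\leq0$. Let $\delta(o)$ be the lowest eigenvalue of $k_1+k_2$ under this constraint, so that $\delta(1)=\delta$ and $\delta(o)=0$ for $o\leq0$. The lowest energy $E$ of a sector satisfies
\begin{equation}\label{eq:two}
E-N\epsilon_0\geq\sum_i\delta(o_i),\qquad\delta(o)\geq o\,\delta .
\end{equation}
Together with Eq.~(\ref{eq:overlap}), these two inequalities prove Eq.~(\ref{eq:eos}).

The first inequality says that squeezing an atom from both sides costs at least the sum of the two separate costs. Since $\sum_io_i<N$, some $o_i$ is nonpositive, and we open the ring at that link. The operator $-\phi^{-1}(h-\epsilon_0)\phi$ generates a nearest-neighbor random walk with stationary distribution $\phi_y^2$. Let $Y_1,\dots,Y_N$ be independent stationary paths of this walk on the time interval $[0,\beta]$. Let $A_i$ be the event that $Y_i$ and $Y_{i+1}$ obey Eq.~(\ref{eq:constr}) at all times. By the Feynman--Kac and Perron--Frobenius theorems, as $\beta\to\infty$,
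\begin{gather*}
-\beta^{-1}\ln\Pr(A_1\cap\dots\cap A_{N-1})\to E-N\epsilon_0,\\
-\beta^{-1}\ln\Pr(A_i)\to\delta(o_i).
\end{gather*}

The transition kernel of a nearest-neighbor walk is totally positive \cite{Karlin}. The FKG inequality \cite{FKG} therefore applies: an increasing and a decreasing functional of one path are negatively correlated. Now $\Pr(A_1\cap\dots\cap A_{i-1}\,|\,Y_i)$ increases with the path $Y_i$, while the indicator of $A_i$ decreases with $Y_i$ at fixed $Y_{i+1}$. Averaging over $Y_i$ and then over $Y_{i+1}$ gives
\[
\Pr(A_1\cap\dots\cap A_i)\leq\Pr(A_1\cap\dots\cap A_{i-1})\Pr(A_i).
\]
Iteration proves the first inequality in Eq.~(\ref{eq:two}).

For the second inequality we must consider $2\leq o\leq2W-2$. If $W=2$, then $\delta(2)=4t>2\delta$. Let $W\geq3$. Deleting the component $(W,1)$ from $\Phi$ gives a trial state, and hence
\begin{equation}\label{eq:dup}
\delta\leq\frac{2J_1r\,\phi_1^4}{1-\phi_1^4}.
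\end{equation}
On the other hand, $k_1+k_2\geq g(1-P)$ implies $\delta(o)\geq g\,\Pi_o$, where $\Pi_o$ is the weight of the forbidden configurations in $\Phi$.

These configurations lie on the lines $y_1-y_2=W-s$ with $s=1,\dots,o$. The line $s=1$ has weight $\phi_1^4$. By (a), the two endpoints of any other line with $s\neq W$ each weigh at least $r^2\phi_1^4$. The line $s=W$ weighs at least $(2+r^4)\phi_1^4\geq2r^2\phi_1^4$. Therefore
\[
\Pi_o\geq[1+2(o-1)r^2]\,\phi_1^4\geq\tfrac o2(1+2r^2)\,\phi_1^4 .
\]
Normalization gives $\phi_1^2\leq1/(2+r^2)$, so that $(1+2r^2)(1-\phi_1^4)\geq2r^2$. Combining these estimates with Eq.~(\ref{eq:dup}) and then using (b) and (c), we obtain
\[
\frac{\delta(o)}{o\,\delta}\geq\frac{gr}{2J_1}\geq1 ,
\]
which completes the proof.

\subsection{Stability of the crystal}\label{sec:stab}

The tuning (\ref{eq:tuned}) need not be exact. For $U=\infty$ and any $p$, the plateau and the $W$ crystals survive all sufficiently weak finite-range perturbations that conserve $N$ and respect the magnetic translation. The allowed strength does not depend on $M$. Examples are detunings of $t_D$ and $\theta$, and a repulsion between neighboring rungs.

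We use the theorem of Nachtergaele, Sims and Young \cite{NSY} (Theorem 8.3 and its extension to broken translations in Sec.~8). It concerns translation-invariant, finite-range, frustration-free chains with a uniform gap on rings and intervals. The ground space on an interval must split into finitely many branches permuted by translations. Local observables far from the ends must act as scalars within each branch and must not connect different branches. Under these conditions the gap above the low-lying multiplet, and the symmetry breaking, persist under weak translation-invariant short-range perturbations.

To verify the conditions, label the $W$ occupied states of a rung by $y$. The magnetic translation then becomes an ordinary one. Let $K_c\geq0$ be the hardcore kinetic energy of cage $c$, measured from $\epsilon_0N_c$. Summing over the cages that cover rung $j$, define
\[
B_j=\frac1W\sum_{c\ni j}K_c,\qquad C_j=\sum_{c\ni j}N_c .
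\]
If $C_j\geq2$, then $B_j$ has no zero mode, because two atoms in the orbitals $\phi$ would meet on rung $j$. Both operators are finite matrices and they commute, so $B_j\geq\kappa'(C_j-1)$ for some $\kappa'>0$. For $0<\lambda<\kappa'$ the terms $G_j=B_j-\lambda(C_j-1)$ are nonnegative and annihilate the crystals. Moreover,
\[
\sum_jG_j=H-(\epsilon_0+W\lambda)N+\lambda M .
\]

Restrict this sum to an interval $I$. A sector with some $C_j\neq1$ in $I$ has energy at least $\min(\lambda,\kappa'-\lambda)$. In the other sectors, the occupied cages meeting $I$ are disjoint. Their operators $K_c$ commute and each has a fixed gap, so the interval has a uniform gap.

The zero modes form $W$ branches, each coinciding on $I$ with one product state (\ref{eq:crystal}). An observable supported in $I$ thus acts as a scalar within each branch. It cannot connect two branches if $I$ contains $2W$ consecutive rungs outside its support, because these rungs contain a cage whose $N_c$ tells the branches apart.

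The theorem therefore applies. The gap stays open as the perturbation is switched on, so the conserved $N$ remains $M/W$. Using two values of $\lambda$ gives a plateau of nonzero width.

\subsection{Arbitrary flux}\label{sec:rf}

The sum rule can also be evaded with only two internal states. For $t_0>0$, the rf and laser couplings form closed loops in the synthetic direction. The flux can then no longer be gauged into the form (\ref{eq:T}).

Let $0<\gamma<2\pi$ with $\gamma\neq\pi$, and let $t_0\neq t_D$ be positive. For sufficiently small $t$ and $U_2$, hardcore bosons governed by Eq.~(\ref{eq:lad}) have a density plateau at exactly $\nu=\gamma/2\pi$. Its width is at least $\mathcal G/3$, where $\mathcal G>0$ is the Hofstadter gap at one particle per flux quantum. The mechanism is that of the superlattice Mott insulator \cite{Zhu}, with the period set by the flux, and the proof combines known results.

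At $t=U_2=0$, the Jordan--Wigner transformation gives free fermions with tunneling amplitudes $|t_0+t_De^{i(\gamma l+\theta)}|$. Up to a gauge transformation their Hamiltonian is
\[
t_0(S+S^\dagger)+t_D(R+R^\dagger),\qquad RS=e^{i\gamma}SR,
\]
where $S$ shifts by one site and $R=Se^{i(\gamma l+\theta)}$. This is a representation of the anisotropic Hofstadter model with flux $\gamma$, and it has the same integrated density of states in every gap of that model. The gap with density $\gamma/2\pi$ is open. For rational $\gamma/2\pi$ every gap but the central one is open \cite{Mouche,CEY}, and for irrational $\gamma/2\pi$ all gaps are open when $t_0\neq t_D$ \cite{AYZ}. First-order perturbation theory gives $\mathcal G\simeq2t_D$ for $t_D\ll t_0$.

Cutting out $L$ sites is a perturbation of rank at most four, so it puts at most four levels into the gap. Each outer third of the gap therefore contains a chemical potential at distance at least $\mathcal G/30$ from the spectrum. In fermionic language, the $t$ and $U_2$ terms are even interactions of finite range.

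De Roeck and Salmhofer \cite{DRS} proved that a short-range free-fermion Hamiltonian with a gap at the chemical potential keeps a nondegenerate, gapped ground state under such interactions. The allowed strength is independent of the size, and translation invariance is not required. At both chemical potentials, $N$ thus keeps its free value $\gamma L/2\pi+o(L)$. Since $N$ is monotonic in $\mu$, the density equals $\gamma/2\pi$ throughout the middle third of the gap.

Uncountably many fluxes share a common positive lower bound on $\mathcal G$, and hence a common allowed range of $t$ and $U_2$. At $t_0=0$, Eq.~(\ref{eq:sum}) forbids such a set of gapped fluxes.

\section{Summary}\label{sec:summary}

In the open semi-synthetic zigzag ladder, the charge gaps at one particle per magnetic unit cell have a finite sum over all fluxes, so the gapped phase cannot follow the flux continuously. Closing the synthetic dimension gives two ways to obtain it. A tube of $W$ zigzag strips has $W$ exact crystalline ground states, fractional defects and a size-independent gap for any repulsion. For hardcore bosons this phase is stable, and at $\gamma=\pi/W$ its charge gap is exactly $W\delta$. An rf-coupled two-leg ladder is incompressible at $\nu=\gamma/2\pi$ for a continuum of fluxes. It remains open which of the countably many exceptional fluxes allowed by the sum rule, if any with $0<\gamma<\pi$, are gapped in the unmodified ladder.

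\end{document}
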